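\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}^{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rt}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\w}{\underline{w}}
\newcommand{\V}{\underline{V}}
\newcommand{\us}{\underline{u}}
\newcommand{\pa}{\partial^{\alpha}}
\newcommand{\psia}{\psi_{(\alpha)}}
\newcommand{\sm}{\sqrt{\mu}}

\begin{document}
\title{\textbf{Water waves forced by a moving bottom and a surface pressure: an elementary proof of local well-posedness}}
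\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of M\'elinand's local well-posedness theorem for water waves with a moving bottom and a variable surface pressure. The expansion of the Dirichlet--Neumann operator in shape derivatives is replaced by Rellich's identity, applied to the good unknown of the velocity. One linear energy estimate then gives both existence and uniqueness. Our hypotheses are the original ones, but our constants depend on one more quantity: the smaller of the inverse of the shallowness parameter and the $H^{N+1}$ norm of the bottom. We show that this correction is necessary. Without it the statement is false, because of a Proudman resonance.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

Submarine landslides and travelling storms both generate long waves. In the irrotational water waves model, the first enter through a time-dependent bottom $b$ and the second through a surface pressure $P$. To justify simplified models, one must solve the full equations while tracking the wave amplitude $\eps$, the bottom amplitude $\beta$ and the shallowness $\mu$.

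Well-posedness in Sobolev spaces is due to S.~Wu \cite{Wu1,Wu2} in infinite depth and to D.~Lannes \cite{Lan05} in finite depth; see T.~Alazard, N.~Burq and C.~Zuily \cite{ABZ} for rough data. Estimates uniform in $\mu$ were obtained by B.~Alvarez-Samaniego and D.~Lannes \cite{AL} and by T.~Iguchi \cite{Igu09}, who also treated moving bottoms \cite{Igu11}. The result that concerns us is Theorem 2.3 of B.~M\'elinand \cite{Mel}, which includes both forcings. Its proof follows the book \cite{Lan13}. It expands $N$ derivatives of the Dirichlet--Neumann and Neumann--Neumann operators in shape derivatives of all orders up to $N$, whose bounds rest on a regularizing diffeomorphism and on fractional commutator estimates. For the approximation scheme, its convergence and uniqueness, it refers to \cite{Lan13}. More recently, T.~Fradin \cite{Fra} obtained uniform estimates over a fixed bottom directly on the Euler equations, using pressure and vorticity estimates and a semi-Lagrangian scheme. See also T.~Fradin and B.~M\'elinand \cite{FM} for large existence times.

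Our proof rests on the following observation. Take Alinhac's good unknown of order $N$ of the velocity, and subtract the gradient of the harmonic extension of the good unknown of the surface potential. The flux of this field through the surface is, up to harmless products, the whole remainder in the quasilinearized kinematic equation. Its divergence, its curl, its tangential trace at the surface and its flux through the bottom are all given by Leibniz' rule. Rellich's identity then bounds the remainder in one step. We need only the affine flattening of the domain, derivatives of integer order and the first shape derivative formula. Solutions are constructed by adding $\nu\Delta$ to both equations.

The ingredients are classical. The good unknown comes from \cite{Ali}, and its role for water waves from \cite{Lan05,AM}. It is used inside the fluid in \cite{MR,CL,Fra}, which are the works closest to ours in method. The energy and the symmetrizer are those of \cite{Lan13,Mel}. Rellich's identity \cite{Rel} is a standard way to bound the Dirichlet--Neumann operator from $H^1$ to $L^2$, see \cite{AA}. What we add is its use for the top order remainder, uniformly in $\mu$, and the short proof that results.

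The statement in \cite{Mel} needs one correction. It asserts $H^N$ bounds that are uniform in $\mu$ and involve only $H^N$ norms of $b$. \emph{This is false}, as Theorem \ref{sharp} shows. We prove the theorem under exactly its original hypotheses, with constants that also depend on the finite number
\begin{equation}\label{kappa}
\kappa:=\min\big(1/\mu,\ |b|_{L^\infty_tH^{N+1}}\big).
\end{equation}

Section \ref{sec2} proves the theorem and Section \ref{sec3} gives the counterexample. The three appendices contain the elliptic estimates, the identities for the good unknown and some standard inequalities. They use nothing from Section \ref{sec2} except the notation of Section \ref{flat}.

\subsection{Notations}

Throughout, $d\in\{1,2\}$, $t_0>d/2$, and $N\ge\max(1,t_0)+3$ is an integer. Thus $N\ge4$ and $H^{N-3}(\R^d)\subset L^\infty$. The operators $\nabla$, $\Delta$, $\pa$ and $D=-i\nabla$ act on $X\in\R^d$. We write $|\cdot|_s$ for the norm of $H^s(\R^d)$, and set
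\[
\dot H^s=\{f\in L^2_{\rm loc}:\nabla f\in H^{s-1}\},\qquad \fP=|D|(1+\sm|D|)^{-1/2}.
\]
On the strip $\cS=\R^d\times(-1,0)$, the norm of $L^2_zH^k_X$ is $\|\cdot\|_k$. The traces of $f$ at $z=0$ and $z=-1$ are $\underline f$ and $\widetilde f$, and $\langle f\rangle_k=|\underline f|_k+|\widetilde f|_k$. All constants may depend on $d$ and $N$.

\section{Local existence of the water waves equations}\label{sec2}

\subsection{The model}

The fluid fills $\{-1+\beta b<y<\eps\zeta\}$, and the unknown is $U=(\zeta,\psi)$. The potential $\Phi$ solves
\[
\mu\Delta\Phi+\partial_y^2\Phi=0,\qquad \Phi_{|y=\eps\zeta}=\psi,\qquad
(\partial_y\Phi-\mu\beta\nabla b\cdot\nabla\Phi)_{|y=-1+\beta b}=\mu\tfrac{\beta\lambda}{\eps}\partial_tb .
\]
Let $\V$ and $\w$ be the values of $\nabla\Phi$ and $\partial_y\Phi$ at the surface. The equations are
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\partial_t\zeta+\eps\V\cdot\nabla\zeta-\tfrac1\mu\w=0,\\
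&\partial_t\psi+\zeta+\tfrac\eps2|\nabla\psi|^2-\tfrac{\eps}{2\mu}(1+\eps^2\mu|\nabla\zeta|^2)\w^2=-P .
\end{aligned}\right.
\end{equation}
This is the system of \cite{Mel}, where $\frac1\mu\w-\eps\V\cdot\nabla\zeta$ is written $\frac1\mu G_\mu(\psi)+\frac{\beta\lambda}{\eps}G^{N\!N}_\mu(\partial_tb)$. The parameters obey
\begin{equation}\label{param}
0<\eps,\beta,\beta\lambda\le1,\qquad \beta\lambda\le\rho_{\max}\eps,\qquad 0<\mu\le\mu_{\max}.
\end{equation}
The depth condition and the Rayleigh--Taylor condition are
\begin{equation}\label{pos}
h:=1+\eps\zeta-\beta b\ge h_{\min}>0,\qquad \rt:=1+\eps(\partial_t+\eps\V\cdot\nabla)\w\ge\rt_{\min}>0 .
\end{equation}
In $\rt$, the derivative $\partial_tU$ is eliminated by means of \eqref{ww}; the result is formula \eqref{rt} below. Solutions are understood to satisfy $\inf_Xh>0$ at each time.

\subsection{Statement of the main results}

Set $\psia=\pa\psi-\eps\w\,\pa\zeta$ and
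\[
\E(U)=|\fP\psi|_{3/2}^2+\sum_{|\alpha|\le N}\big(|\pa\zeta|_0^2+|\fP\psia|_0^2\big),\qquad
F=\tfrac{\beta\lambda}{\eps}|\partial_tb|_{L^\infty_tH^N}+|\nabla P|_{L^\infty_tH^N}.
\]
Let $E^N_T$ be the set of $U\in C([0,T];H^{t_0+2}\times\dot H^2)$ with $\E(U)\in L^\infty(0,T)$. We call a constant \emph{admissible} if it depends only on upper bounds for
\[
A,\quad \frac1{h_{\min}},\quad \frac1{\rt_{\min}},\quad \mu_{\max},\quad \rho_{\max},\quad |b|_{W^{3,\infty}_tH^N},\quad |\nabla P|_{W^{1,\infty}_tH^N},\quad\kappa .
\]
Apart from $\kappa$, this is the list in \cite{Mel}.

\begin{thm}\label{main}
Let $U^0\in E^N_0$, $b\in W^{3,\infty}(\R^+;H^N)$ and $P\in W^{1,\infty}(\R^+;\dot H^{N+1})$ satisfy $\E(U^0)+F\le A$. Assume \eqref{param}, and assume \eqref{pos} at $t=0$. There are admissible constants $1/T_0$ and $C$ such that \eqref{ww} has a solution $U\in E^N_T$ with $U(0)=U^0$, where
\[
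T=\frac{T_0}{\max(\eps,\beta,\sqrt{\eps F})},\qquad \E(U(t))\le C(1+Ft)^2\quad\text{for }0\le t\le T .
\]
For every $T'\le T$, it is the only solution in $E^N_{T'}$ with this initial value.
\end{thm}

Let $\delta=\max(\eps,\beta^2)$. Since $\sqrt{\eps F}\le\max(\eps,F)$ and $\sqrt{\eps F}\le\sqrt{A\delta}$, we obtain the conclusions of both Theorem 2.3 and Theorem 2.4 of \cite{Mel}.

\begin{cor}
There are admissible constants $1/T_0$ and $C$ with the following properties. The solution exists up to the time $\min\big(T_0/\max(\eps,\beta),\,T_0/F\big)$, and $\E(U)\le C$ until then. For each $a\in[0,\frac12]$, it exists up to the time $T_0\delta^{-a}$, and $\E(U)\le C\delta^{-2a}$ until then.
\end{cor}

The next result shows that $\kappa$ cannot be dropped (take $s=N$), and that the exponent $N+1$ in \eqref{kappa} cannot be lowered.

\begin{thm}\label{sharp}
Let $d=1$, $N\le s<N+1$, $\eps=\beta=\lambda=1$ and $P=0$. There exist $U^0\in C_c^\infty$, $\mu_0>0$ and a sequence of time-independent bottoms $b_k\in C^\infty_c$, bounded in $H^s$, such that:
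\begin{enumerate}
\item the hypotheses of Theorem \ref{main} hold for all $k$ and all $\mu\le\mu_0$, with the same $A$, $h_{\min}$, $\rt_{\min}$;
\item there are no $T,C>0$ such that, for all $k$ and all $\mu\le\mu_0$, a solution exists in $E^N_T$ and satisfies $\E(U)\le C$.
\end{enumerate}
\end{thm}

\subsection{Reduction to a flat strip}\label{flat}

From now on, $\zeta,\psi,P,b$ stand for $\eps\zeta,\eps\psi,\eps P,\beta b$, and $B$ stands for the former $\beta\lambda\partial_tb$. This removes $\eps$ and $\beta$ from the equations and multiplies $\E$ by $\eps^2$. The numbers $A$, $F$ and $\kappa$ keep their values, so that $|B|_N+|\nabla P|_N\le\eps F$. We never use any relation between $B$ and $b$.

We flatten the domain by $y=\sigma(X,z):=\zeta+zh$, with $h=1+\zeta-b$, and put
\[
\partial_y=h^{-1}\partial_z,\qquad \cD_0=(\nabla,\mu^{-1/2}\partial_z),\qquad \cD=(\nabla-\nabla\sigma\,\partial_y,\ \mu^{-1/2}\partial_y).
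\]
The components of $\cD$ commute. Define a symmetric matrix $\mathsf A$ by $h\,\cD f\cdot\cD g=\mathsf A\cD_0f\cdot\cD_0g$. It is a smooth positive definite function of $(h,\sm\nabla\sigma)$, equal to the identity at $(1,0)$. For a field $v=(v',v_{d+1})$, let
\[
v_\parallel=v'+\sm\,v_{d+1}\nabla\sigma,\qquad v_\perp=\mu^{-1/2}v_{d+1}-\nabla\sigma\cdot v',\qquad
\cC v=\big(\cD\cdot v,\ (\cD_iv_j-\cD_jv_i)_{i,j}\big).
\]
These are its tangential part, its flux, and its divergence and curl. Direct computation gives, for any function $f$ and any fields $u,v$,
\begin{equation}\label{alg}
(\cD f)_\parallel=\nabla f,\qquad h\,\cD\cdot v=\nabla\cdot(hv')+\partial_zv_\perp,\qquad u\cdot v=u'\cdot v_\parallel+\sm\,u_\perp v_{d+1}.
\end{equation}
The potential $\phi$ and the velocity $u=(V,W)$ on the strip are defined by
\begin{equation}\label{lap}
u=\cD\phi,\qquad \cD\cdot u=0,\qquad \underline\phi=\psi,\qquad \widetilde u_\perp=B .
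\end{equation}
We set $w=\partial_y\phi=\sm\,W$ and
\begin{equation}\label{flux}
\cG:=\us_\perp=B-\nabla\cdot\int_{-1}^0hV\,dz .
\end{equation}
We write $u[\psi,B]$, $\cG[\psi,B]$, etc.\ to display the data, and we abbreviate $\psi^\fh=\phi[\psi,0]$ and $G\psi=\cG[\psi,0]$. The data are called \emph{smooth} if $\zeta,b,B,\nabla\psi,\nabla P\in H^\infty$.

For $0\le\nu\le1$, let $L=\partial_t+\V\cdot\nabla-\nu\Delta$. Since $\nabla\psi=\V+\w\nabla\zeta$, system \eqref{ww} is the case $\nu=0$ of
\begin{equation}\label{visc}
L\zeta=\tfrac1\mu\w,\qquad L\psi=-\zeta-P+\tfrac12|\us|^2 .
\end{equation}
With $\psi_1:=-\zeta-P-\frac12|\us|^2$, an equivalent form is
\begin{equation}\label{visc2}
\partial_t\zeta=\cG+\nu\Delta\zeta,\qquad \partial_t\psi=\psi_1+\w\,\cG+\nu\Delta\psi .
\end{equation}
Finally, let $m=|\zeta|_N+|b|_N$. Unless more is specified, the constant in $\lesssim$ depends only on upper bounds for $m$, $1/\inf h$ and $\mu_{\max}$.

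\subsection{Quasilinearization}

We shall propagate only the orders $0$ and $N$. Put
\[
e^2=|\zeta|_0^2+|\fP\psi|_0^2+\sum_{|\alpha|=N}\big(|\pa\zeta|_0^2+|\fP\psia|_0^2\big),\qquad
n=|\nabla\psi|_{N-1}+\sum_{|\alpha|=N}|\fP\psia|_0+|B|_N .
\]
Then $e^2\le\E(U)$ and $|\zeta|_N\lesssim e$. Propositions \ref{interior} and \ref{traces} give
\begin{equation}\label{low}
\|u\|_{N-1}+\langle u\rangle_{N-1}\lesssim n .
\end{equation}

\begin{prop}\label{controls}
If $\zeta,b,B\in H^N$, $\psi\in\dot H^2$ and $\E(U)<\infty$, then $n+\E(U)^{1/2}\lesssim e+|B|_N$.
\end{prop}

\begin{proof}
We have $|\mathbf 1_{|D|\ge1}\pa\psi|_0\lesssim|\fP\psia|_0+|\w\,\pa\zeta|_0$. By Proposition \ref{traces}, $\w\in H^1$, so the right side is finite for $|\alpha|\le N-1$. Hence $\nabla\psi\in H^{N-2}$. Taking $|\alpha|=N$ and using Proposition \ref{traces} again,
\[
|\nabla\psi|_{N-1}\lesssim e+|\w|_{L^\infty}\lesssim e+|\nabla\psi|_{N-2}+|B|_N .
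\]
The middle term is absorbed, since $|\nabla\psi|_{N-2}\le\tau|\nabla\psi|_{N-1}+C_\tau|\fP\psi|_0$ for all $\tau>0$. This bounds $n$. Finally, $|\fP\psi|_{3/2}\le n$, and $|\fP\psia|_0\le|\nabla\psia|_0\lesssim n$ for $|\alpha|\le N-1$.
\end{proof}

The two values of the minimum in \eqref{kappa} are treated together, by means of a weight $\chi(z)$.
\begin{itemize}
\item[(I)] If $\kappa<1/\mu$, we take $\chi=1$ and $\bar m=m+|b|_{N+1}$. Constants may depend on $\bar m$.
\item[(II)] If $\kappa=1/\mu$, we take $\chi=1+z$ and $\bar m=m$. Constants may depend on $1/\mu$.
\end{itemize}
This convention holds until the end of Section \ref{sec2}. The next proposition is the main step.

\begin{prop}\label{key}
For smooth data, $|\alpha|=N$ and $|\gamma|=N-1$,
\begin{gather}
|\cG|_{N-1}+|\fP\partial^\gamma\us|_0\lesssim n,\label{key1}\\
|\pa\cG+\V\cdot\nabla\pa\zeta-G\psia|_0\lesssim q:=\bar m\,n+|B|_N .\label{key2}
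\end{gather}
\end{prop}

\begin{proof}
On the strip, let $f_{(\alpha)}=\pa f-\pa\sigma\,\partial_yf$ and $\{f,g\}=\pa(fg)-f\pa g-g\,\pa f$. Consider
\[
v=u_{(\alpha)}-\cD(\psia)^\fh,\qquad \theta=\phi_{(\alpha)}-(\psia)^\fh .
\]
We apply Proposition \ref{good} to $\phi$ and to the components of $u$. Using $\cC u=0$ and \eqref{vert}, we get
\begin{equation}\label{vin}
\cD\theta=v+r,\qquad\underline\theta=0,\qquad \|r\|_0\lesssim m\|W\|_{N-1},\qquad \|\chi\,\cC v\|_0\lesssim m\|\chi u\|_N,
\end{equation}
together with the boundary values
\begin{gather*}
\underline v_\parallel=-\{\w,\nabla\zeta\},\qquad
\widetilde v_\perp=\pa B+\nabla\cdot(\widetilde V\pa b)+\{\widetilde V,\nabla b\},\\
\underline v_\perp=\pa\cG+\nabla\cdot(\V\pa\zeta)-G\psia+\{\V,\nabla\zeta\}.
\end{gather*}
By \eqref{low} and \eqref{comm},
\begin{equation}\label{vbd}
|\underline v_\parallel|_0\lesssim\sm\,q,\qquad \chi(-1)|\widetilde v_\perp|_0\lesssim q,
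\end{equation}
and \eqref{key2} reduces to $|\underline v_\perp|_0\lesssim q$. The second bound in \eqref{vbd} is the only place where $|b|_{N+1}$ is needed.

\medskip\noindent\textbf{a) A first bound for $\theta$.} Write $\pa=\partial_j\partial^{\alpha'}$ and $g=\partial^{\alpha'}\psi$. Then
\[
\theta=\partial_j\big(\partial^{\alpha'}\phi-g^\fh\big)+\big(\partial_j(g^\fh)-(\partial_jg)^\fh\big)+(\w\,\pa\zeta)^\fh-w\,\pa\sigma .
\]
The first two terms are estimated by \eqref{hcomm} and \eqref{poinc}, the third by \eqref{hL2}, and the last by \eqref{low}. We obtain $\|\theta\|_0\lesssim q$.

\medskip\noindent\textbf{b) The interior bound for $v$.} Integrating $h\,\cD\cdot(\chi^2\theta v)$ over $\cS$ gives
\[
\int_\cS h\chi^2v\cdot(v+r)=-\int_\cS h\theta\big(\chi^2\cD\cdot v+2\chi v\cdot\cD\chi\big)-\chi(-1)^2\int_{\R^d}\widetilde\theta\,\widetilde v_\perp .
\]
Moreover,
\begin{equation}\label{th}
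\|\theta\|_0+\chi(-1)|\widetilde\theta|_0\lesssim\sm\big(\|\chi v\|_0+\|r\|_0\big)+\mu q,\qquad \|\theta\,\cD\chi\|_0\lesssim\sm\,q .
\end{equation}
In case (I) this follows from \eqref{poinc} and $\cD\chi=0$. In case (II) it follows from a). Young's inequality now yields
\begin{equation}\label{cacc}
\|\chi v\|_0^2\lesssim\|r\|_0^2+m\|\chi u\|_N\|\theta\|_0+\mu q^2 .
\end{equation}

We use \eqref{cacc} twice. First, $\|r\|_0+\|\theta\|_0+q\lesssim n$ and $\pa u=v+\cD(\psia)^\fh+\pa\sigma\,\partial_yu$. The last two terms are $O(n)$ in $L^2(\cS)$, by \eqref{dir} and \eqref{vert}. Summing over $|\alpha|=N$, we find $\|\chi u\|_N^2\lesssim n^2+n\|\chi u\|_N$. Therefore
\[
\|\chi u\|_N\lesssim n .
\]
By \eqref{min} and \eqref{vert}, $|\fP\partial^\gamma\us|_0\lesssim\|\cD_0(\chi\partial^\gamma u)\|_0\lesssim n$. We also get
\[
|\underline W|_{N-1}+\|W\|_{N-1}\lesssim\sm\,n .
\]
In case (II) this is \eqref{low}. In case (I) it follows from $\widetilde W=\sm(B+\nabla b\cdot\widetilde V)$ and $\|\partial_zW\|_{N-1}\lesssim\sm\|u\|_N$. Since $\cG=\mu^{-1/2}\underline W-\V\cdot\nabla\zeta$, this proves \eqref{key1}.

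We now know that $\|r\|_0\lesssim\sm\,q$ and $m\|\chi u\|_N\lesssim q$. Inserting \eqref{th} in \eqref{cacc} gives $\|\chi v\|_0\lesssim\sm\,q$.

\medskip\noindent\textbf{c) The trace of $v$.} By \eqref{vin} and b), $\|\cC(\chi^2v)\|_0\lesssim q$. Rellich's inequality (Lemma \ref{rellich}) for $\chi^2v$, combined with \eqref{vbd}, gives $|\underline v|_0^2\lesssim\mu q^2$. Hence $|\underline v_\perp|_0\lesssim q$.
\end{proof}

We turn to the Rayleigh--Taylor coefficient. With $B_1:=\partial_tB+\nabla\cdot(\widetilde V\partial_tb)$, define
\begin{equation}\label{rt}
\rt=1+\w[\psi_1,B_1]+\us\cdot\underline{\partial_yu}.
\end{equation}
The computation below, with $\nu=0$, shows that this is the coefficient in \eqref{pos}. In the rest of Section \ref{sec2}, constants may also depend on an upper bound for
\[
K=\bar m+n+|b|_{W^{2,\infty}_tH^N}+|B|_{W^{2,\infty}_tH^N}+|\nabla P|_{W^{1,\infty}_tH^N}.
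\]

\begin{prop}\label{taylor}
A smooth solution of \eqref{visc} satisfies $1+L\w=\rt+\nu\rho$, where
\begin{gather*}
|\rt-1|_{N-2}\lesssim\sm\,K,\qquad |\rho|_{L^\infty}\lesssim\sm,\\
|\partial_t\zeta|_{N-1}+|\nabla\partial_t\psi|_{N-2}+|\partial_t\rt|_{L^\infty}\lesssim K_\nu:=K+\nu\big(|\zeta|_{N+1}+|\nabla\psi|_N\big).
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{var}, $\partial_t\w=\w[\partial_t\psi-\w\partial_t\zeta,B_1]+\partial_t\zeta\,\underline{\partial_yw}$. By \eqref{alg}, $\V\cdot\nabla\w+\cG\,\underline{\partial_yw}=\us\cdot\underline{\partial_yu}$. Substituting \eqref{visc2} gives the identity, with
\[
\rho=\w[\Delta\psi-\w\Delta\zeta,0]+\Delta\zeta\,\underline{\partial_yw}-\Delta\w .
\]
Let $u_1=u[\psi_1,B_1]$. From \eqref{low} we have $|\nabla\psi_1|_{N-2}+|B_1|_{N-2}\lesssim K$. Proposition \ref{traces} and \eqref{vert} then give $\langle u_1\rangle_{N-2}\lesssim K$, the bound for $\rt-1$, and $|\rho|_{N-3}\lesssim\sm$.

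The bounds for $\partial_t\zeta$ and $\nabla\partial_t\psi$ follow from \eqref{visc2} and \eqref{key1}. Next, \eqref{lip} with $k=N-2$ gives $\langle\partial_tu\rangle_{N-2}\lesssim K_\nu$. Hence $|\nabla\partial_t\psi_1|_{N-3}+|\partial_tB_1|_{N-3}\lesssim K_\nu$, and \eqref{lip} with $k=N-3$ gives $\langle\partial_tu_1\rangle_{N-3}\lesssim K_\nu$. Differentiating \eqref{rt}, with $\partial_yu$ expressed by \eqref{vert}, we conclude that $|\partial_t\rt|_{N-3}\lesssim K_\nu$.
\end{proof}

Let $(Z_0,\Psi_0)=(\zeta,\psi)$, and let $(Z_\alpha,\Psi_\alpha)=(\pa\zeta,\psia)$ for $|\alpha|=N$.

\begin{prop}\label{quasi}
For $|\alpha|\in\{0,N\}$, a smooth solution of \eqref{visc} satisfies
\begin{equation}\label{lin}
LZ_\alpha-G\Psi_\alpha=R_\alpha,\qquad L\Psi_\alpha+\rt Z_\alpha=S_\alpha+\nu\Sigma_\alpha,
\end{equation}
with $|R_\alpha|_0+|\fP S_\alpha|_0\lesssim Ke+|B|_N+|\nabla P|_N$ and $|\Sigma_\alpha|_0\lesssim\sm\,|Z_\alpha|_1$.
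\end{prop}

\begin{proof}
Recall that $n\lesssim e+|B|_N$. For $\alpha=0$, take
\[
R_0=\cG[0,B]+\V\cdot\nabla\zeta,\qquad S_0=(\rt-1)\zeta-P+\tfrac12|\us|^2,\qquad\Sigma_0=0 .
\]
The bounds follow from \eqref{flux}, Proposition \ref{interior} and $|\fP S_0|_0\le|\nabla S_0|_0$.

Let $|\alpha|=N$. The bound for $R_\alpha$ is \eqref{key2}. For the second equation, we have
\[
L\psia=L\pa\psi-\w L\pa\zeta-(L\w)Z_\alpha+2\nu\nabla\w\cdot\nabla Z_\alpha .
\]
We compute the first two terms by applying $\pa$ to \eqref{visc}. The terms containing $\pa\us$ add up to
\[
\us\cdot\pa\us-\tfrac1\mu\w\,\pa\w-\pa\V\cdot(\nabla\psi-\w\nabla\zeta)=0 .
\]
Thus \eqref{lin} holds with $\Sigma_\alpha=2\nabla\w\cdot\nabla Z_\alpha-\rho Z_\alpha$ and
\[
S_\alpha=-\pa P+\sum_{0<\gamma<\alpha}\binom\alpha\gamma\Big(\tfrac12\partial^\gamma\us\cdot\partial^{\alpha-\gamma}\us-\partial^\gamma\V\cdot\big(\nabla\partial^{\alpha-\gamma}\psi-\w\nabla\partial^{\alpha-\gamma}\zeta\big)\Big).
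\]
The sum consists of products $fg$ with $|f|_{N-1-|\gamma|}+|g|_{|\gamma|-1}\lesssim n$. If $2\le|\gamma|\le N-2$, then $|fg|_1\lesssim n^2$ by \eqref{prod}. Otherwise one factor is $O(n)$ in $H^{N-2}\subset W^{1,\infty}$. The other is then a derivative of $\us$ of order $N-1$ or a good unknown of order $N$, so \eqref{key1} and \eqref{Plip} give $|\fP(fg)|_0\lesssim n^2$.
\end{proof}

\subsection{Local existence}

Define
\[
\cF[Z,\Psi]=\frac12\int_{\R^d}\rt Z^2+\frac12\int_\cS\mathsf A\cD_0\Psi^\fh\cdot\cD_0\Psi^\fh .
\]
By \eqref{dir}, this is comparable to $|Z|_0^2+|\fP\Psi|_0^2$. The constants in this comparison depend only on pointwise upper and lower bounds for $\rt$ and $\mathsf A$.

\begin{prop}\label{energy}
Let $\rt$ be any Lipschitz function of $(t,X)$ that is bounded above and below by positive constants. Suppose that $LZ-G\Psi=R$ and $L\Psi+\rt Z=S+\nu\Sigma$, with $Z,\nabla\Psi\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$. Set
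\[
\Gamma=|\partial_t\rt|_{L^\infty}+|(\partial_t\zeta,\partial_tb,\V)|_{W^{1,\infty}}+\nu .
\]
Then $\cF=\cF[Z,\Psi]$ satisfies
\[
\frac{d\cF}{dt}+c\nu\big(|\nabla Z|_0^2+|\fP\nabla\Psi|_0^2\big)\lesssim\Gamma\cF+\big(|R|_0+|\fP S|_0\big)\cF^{1/2}+\nu|\Sigma|_0|G\Psi|_0 .
\]
Here $c>0$ and the implicit constant also depend on $|\rt(t)|_{W^{1,\infty}}$ and $1/\inf\rt$.
\end{prop}

\begin{proof}
For a symmetric matrix $\mathsf H$, integration by parts in $X$ gives, with summation over $j\le d$,
\[
\frac12\frac d{dt}\int\mathsf Hf\cdot f+\nu\int\mathsf H\partial_jf\cdot\partial_jf
=\int\mathsf Hf\cdot Lf+\frac12\int\big(\partial_t\mathsf H+\partial_j(\V_j\mathsf H)\big)f\cdot f-\nu\int(\partial_j\mathsf H)f\cdot\partial_jf .
\]
We add this identity for $(\mathsf H,f)=(\rt,Z)$ on $\R^d$ and for $(\mathsf H,f)=(\mathsf A,\cD_0\Psi^\fh)$ on $\cS$. The last two terms are bounded by $C\Gamma\cF$ plus half of the dissipation. By \eqref{min}, the dissipation controls $\nu|\fP\nabla\Psi|_0^2$. Commuting $L$ with $\cD_0$ costs another $C\Gamma\cF$. Since $L(\Psi^\fh)$ has trace $L\Psi$, Green's formula \eqref{green} shows that the remaining terms are
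\[
\int_{\R^d}\rt Z\,(G\Psi+R)+\int_{\R^d}(\nu\Sigma-\rt Z)\,G\Psi+\int_\cS\mathsf A\cD_0\Psi^\fh\cdot\cD_0S^\fh .
\]
The two terms $\rt Z\,G\Psi$ cancel, and the result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The parameters and the data are fixed, and $\nu>0$ will tend to $0$.

\medskip\noindent\textbf{a) Approximate solutions.}
Let $J$ be the convolution in $X$ with a nonnegative $C_c^\infty$ mollifier at scale $\nu$. We solve \eqref{visc2} with data $JU^0,Jb,JB,JP$. The initial depth is still at least $h_{\min}$.

Take as unknown $(\zeta,\ \psi-J\psi^0+\int_0^tJP)\in H^N\times H^N$. Then \eqref{visc2} is a heat equation whose nonlinearity is smooth from $H^N$ to $H^{N-3/2}$, by Proposition \ref{interior}. The norm of $\exp(\nu t\Delta):H^{N-3/2}\to H^N$ is $O(1+(\nu t)^{-3/4})$, which is integrable near $0$. The contraction principle gives a solution, which continues as long as its $H^N$ norm and $1/\inf h$ stay bounded, and which depends smoothly on the data. Translating the data in $X$ translates the solution. Since the data are smooth, so is the solution on its whole interval of existence. (This is the parameter trick of \cite{Ang}.)

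We check that mollification respects the initial bounds. Here a superscript $\nu$ marks quantities computed from the mollified data. At $t=0$,
\[
\psia^\nu=J\psia+[J,\w]\pa\zeta+(\w-\w^\nu)J\pa\zeta .
\]
Differentiating the kernel of the commutator shows that $|\nabla[J,\w]f|_0\le C|\nabla\w|_{L^\infty}|f|_0$. Integrating \eqref{lip} along the segment between the two sets of data gives $|\w-\w^\nu|_{N-2}\le C\nu$, while $\nu|Jf|_1\le C|f|_0$. Hence the initial value of $e$ is at most $C\eps$, with $C$ admissible. Also, $\rt^\nu(0)-\rt(0)$ is bounded in $H^{N-2}$, and it tends to $0$ in $L^2$ by Proposition \ref{interior}. So $\rt^\nu(0)\ge\frac34\rt_{\min}$ for small $\nu$.

\medskip\noindent\textbf{b) Uniform bounds.}
Let $\eta=\max(\eps,\beta,\sqrt{\eps F})$ and $T=T_0/\eta$ with $T_0\le1$. Note that $\eps FT\le T_0\eta$. Let
\[
\cF=\sum_{|\alpha|\in\{0,N\}}\cF[Z_\alpha,\Psi_\alpha],\qquad \fd^2=\sum_{|\alpha|\in\{0,N\}}\big(|\nabla Z_\alpha|_0^2+|\fP\nabla\Psi_\alpha|_0^2\big).
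\]
Consider an interval $[0,T']\subset[0,T]$ on which the approximate solution satisfies
\begin{equation}\label{boot}
e\le\Lambda\eta,\qquad |(\zeta,b)-(\zeta,b)(0)|_{W^{1,\infty}}+|\rt-\rt(0)|_{L^\infty}\le\tfrac14\min(1,h_{\min},\rt_{\min}).
\end{equation}
By a) and the second condition, there is an admissible $C_0\ge1$, independent of $\Lambda$, such that $e(0)\le C_0\eps$ and $C_0^{-1}e\le\cF^{1/2}\le C_0e$. We fix $\Lambda=2C_0(C_0^2+2)$. From here on all constants are admissible, and $K\lesssim\eta\lesssim1$ by Proposition \ref{controls} and \eqref{param}.

The viscous terms are absorbed as follows. By \eqref{Pgrad}, $|\nabla\Psi_\alpha|_0\lesssim(1+\fd)^{1/2}$. Therefore $|\zeta|_{N+1}+|\nabla\psi|_N\lesssim1+\fd$, and Proposition \ref{taylor} gives $\Gamma\lesssim\eta+\nu(1+\fd)$. Propositions \ref{quasi} and \ref{traces} give $|\Sigma_\alpha|_0|G\Psi_\alpha|_0\lesssim(1+\fd)^{3/2}$. Proposition \ref{energy} and Young's inequality now yield
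\begin{equation}\label{ode}
\frac{d\cF}{dt}+\frac c2\,\nu\fd^2\lesssim\eta\cF+\eps F\cF^{1/2}+\nu .
\end{equation}
For $\nu\le\eta\eps^2$, the function $Y=(\cF+\eps^2)^{1/2}$ thus satisfies $Y'\le C_1(\eta Y+\eps F)$, with $C_1$ admissible. If $C_1T_0\le\frac12$, we get
\begin{equation}\label{bound}
e(t)\le C_0Y(t)\le2C_0\big((C_0^2+1)\eps+C_1\eps Ft\big)<\Lambda\eta .
\end{equation}
By \eqref{ode}, $\nu\int\fd^2\,dt$ is bounded independently of $\nu$, so $\nu\fd\to0$ in $L^2_t$. The left side of the second condition in \eqref{boot} is therefore at most $C\int\Gamma\,dt\le CT_0+o(1)$. We choose $T_0$ small with $1/T_0$ admissible, and then $\nu$ small. Both inequalities in \eqref{boot} are then strict. By continuity, the approximate solution exists on $[0,T]$ and satisfies \eqref{boot} and \eqref{bound} there.

\medskip\noindent\textbf{c) Convergence.}
The unknowns of a) are bounded in $L^\infty_tH^N\cap W^{1,\infty}_tH^{N-2}$. By Ascoli's theorem, a subsequence converges in $C([0,T];C^1_{\rm loc})$. This defines a limit $U$.

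Fix $t$. The matrices $\mathsf A^\nu$ converge boundedly and locally uniformly. So every weak limit of $\phi^\nu-\psi^\nu$ solves the variational problem \eqref{weak} associated with $U(t)$, and $u^\nu\rightharpoonup u$ in $H^1(\cS)$. The traces $\us^\nu$ are bounded in $H^{N-1}$, so they converge to $\us$ locally uniformly. We may then pass to the limit in the time integral of \eqref{visc2}, and $U$ solves the equations with $\nu=0$.

By weak lower semicontinuity, the bound \eqref{bound} for $e$ persists. Proposition \ref{controls} gives $\E(U(t))\le C\eps^2(1+Ft)^2$, which is the claimed bound in the original variables. The equations show that $U$ is Lipschitz in time with values in $H^{N-1}\times\dot H^{N-1}$. Hence $U\in E^N_T$.

Finally, Proposition \ref{taylor} shows that $\rt^\nu$ converges in distributions to $\rt:=1+(\partial_t+\V\cdot\nabla)\w$. Thus $\rt\ge\rt_{\min}/2$ and $\rt-1\in L^\infty_tH^{N-2}$. Since $\nu\fd\to0$, we also have $\partial_t\rt\in L^\infty$.

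\medskip\noindent\textbf{d) Uniqueness.}
Now $\nu=0$, and constants may depend on both solutions. Let $U_*\in E^N_{T'}$ be another solution, and let $\dot U=U_*-U$ and $\dot u=\us_*-\us$. By Proposition \ref{controls} and \eqref{visc2}, $\dot U\in L^\infty_tH^N\cap W^{1,\infty}_tH^{N-1}$. Set $Z=\dot\zeta$ and $\Psi=\dot\psi-\w\dot\zeta$, with $L$, $G$ and $\rt$ those of $U$.

Taylor's formula along the segment from $U$ to $U_*$, with \eqref{var} and \eqref{second}, gives
\[
|LZ-G\Psi|_0\lesssim|Z|_0+|\dot U|_2^2 .
\]
Subtracting the equations \eqref{visc} for the two solutions gives
\[
L\Psi+\rt Z=S:=\tfrac12|\dot u|^2-\dot V\cdot(\dot V+\dot w\nabla\zeta_*).
\]
By \eqref{lip}, $|S|_1\lesssim|\dot u|_1|\dot u|_{N-3}\lesssim|\dot U|_2|\dot U|_{N-2}$. Since $N\ge4$, interpolation gives
\[
|\dot U|_2^2\le|\dot U|_2|\dot U|_{N-2}\le|\dot U|_0|\dot U|_N\lesssim|Z|_0+|\Psi|_0 .
\]
Proposition \ref{energy} and the $L^2$ estimate for the transport equation of $\Psi$ show that $Y=\cF[Z,\Psi]+|\Psi|_0^2$ satisfies $Y'\lesssim Y$. As $Y(0)=0$, we conclude that $U_*=U$.
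\end{proof}

\section{Resonance over an oscillating bottom}\label{sec3}

The term $\nabla\cdot(\widetilde V\pa b)$, which led us to $\kappa$, also appears in the proof of \cite[Proposition 2.6]{Mel}, but it is not estimated there. It is a real obstruction. A current flowing over a fixed bottom at the speed of long waves is in Proudman resonance with it, and the response grows like $t\,\partial_Xb$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $I=[-1,1]$. Choose a nonzero $g\in C_c^\infty$ supported in $I$, with $|g|\le\frac12$. Take
\[
b_k=k^{-s}g(X)\cos(kX),\qquad \zeta^0=0,\qquad \psi^0\in C_c^\infty\ \text{ with }\ \partial_X\psi^0=1\text{ on }[-2,2].
\]
We use only the appendices and Proposition \ref{controls}, whose constants do not involve $\kappa$. Below, $C$ is independent of $k$ and $\mu$. Initially $\E(U^0)\le C$ and $h\ge\frac12$. By \eqref{rt}, \eqref{vert} and Proposition \ref{traces}, we also have $|\rt-1|\le C\sm$. This proves the first assertion.

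Suppose that all the solutions exist on $[0,T]$ with $\E(U)\le C$. As long as $h\ge\frac14$, estimate \eqref{low} and formula \eqref{flux} give $|\partial_t\zeta|_{N-2}\le C$. After reducing $T$, we may therefore assume that $h\ge\frac14$ on $[0,T]$. From \eqref{vert}, $\widetilde W=\sm\,b_k'\widetilde V$ and $\V=\partial_X\psi-\w\partial_X\zeta$, we obtain
\[
u=(\partial_X\psi,0)+O(\sm)\quad\text{in }C([-1,0];L^2).
\]
Fix $k$ and let $\mu\to0$. By Ascoli's theorem, a subsequence of $(\zeta,\partial_X\psi)$ converges locally uniformly to a limit $(\zeta,v)$. By \eqref{flux} and \eqref{visc2}, it solves
\[
\partial_th+\partial_X(hv)=0,\qquad \partial_tv+v\partial_Xv+\partial_Xh=-b_k',\qquad h=1+\zeta-b_k .
\]
Moreover $\psi_{(N)}\rightharpoonup\partial_X^{N-1}v$ in $L^2$, and $\fP\varphi\to|D|\varphi$ in $L^2$ for test functions $\varphi$. Hence $|\zeta|_N+|v|_N\le C$.

The Riemann invariants $R_\pm=v-1\pm2(\sqrt h-1)$ satisfy
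\[
\partial_tR_\pm+c_\pm\partial_XR_\pm=-b_k',\qquad c_\pm=v\pm\sqrt h .
\]
The speeds are uniformly bounded. After reducing $T$ again, the characteristics that reach $[0,T]\times I$ start in $[-2,2]$. Integrating along them gives $|R_\pm|\le C|b_k|_{W^{1,\infty}}\le C/k$ on $[0,T]\times I$. Hence $|c_-|\le C/k$ there.

Apply $\partial_X^{N-1}$ to the equation for $R_-$ and integrate in time:
\[
T\,b_k^{(N)}=-\int_0^Tc_-\partial_X^NR_-\,dt+Q_k,\qquad
Q_k=\partial_X^{N-1}\big(R_-(0)-R_-(T)\big)-\int_0^T[\partial_X^{N-1},c_-]\partial_XR_-\,dt .
\]
Since $H^1(\R)$ is an algebra, $|Q_k|_1\le C$. We pair this identity with $b_k^{(N)}$, which is supported in $I$, and integrate by parts in the last term. This gives
\[
T|b_k^{(N)}|_0^2\le Ck^{-1}|b_k^{(N)}|_0+C|b_k^{(N-1)}|_0 .
\]
As $k\to\infty$, $|b_k^{(j)}|_0\sim k^{j-s}|g|_0/\sqrt2$. So $k^{N+1-s}$ is bounded, which contradicts $s<N+1$.
\end{proof}

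\appendix

\section{The Laplace problem}

\subsection{Interior estimates}

Let $\mathcal X=\{\theta\in H^1(\cS):\underline\theta=0\}$. Problem \eqref{lap} means that $\phi=\psi+\theta$, where $\theta\in\mathcal X$ and
\begin{equation}\label{weak}
\int_\cS\mathsf A\cD_0\theta\cdot\cD_0\varphi=\int_\cS g\cdot\cD_0\varphi\quad\text{for all }\varphi\in\mathcal X,
\end{equation}
with $g=(0,\sm B)-\mathsf A(\nabla\psi,0)$. In particular, $\psi^\fh$ minimizes $\int\mathsf A\cD_0\varphi\cdot\cD_0\varphi$ among the extensions $\varphi$ of $\psi$. By \eqref{min},
\begin{equation}\label{dir}
|\fP\psi|_0\lesssim\|\cD_0\psi^\fh\|_0\lesssim|\fP\psi|_0 .
\end{equation}
The integral $\int\mathsf A\cD_0\psi^\fh\cdot\cD_0\varphi$ depends on $\varphi$ only through $\underline\varphi$. When $\underline\varphi\in L^2$, \eqref{alg} gives Green's formula
\begin{equation}\label{green}
\int_\cS\mathsf A\cD_0\psi^\fh\cdot\cD_0\varphi=\int_{\R^d}\underline\varphi\,G\psi .
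\end{equation}

The equations $\cC u=0$ imply $(\partial_yu)_\parallel=\sm\nabla W$ and $(\partial_yu)_\perp=-\nabla\cdot V$. Any field $v$ is determined by $v_\parallel$ and $v_\perp$, because $(1+\mu|\nabla\sigma|^2)v_{d+1}=\sm(v_\perp+\nabla\sigma\cdot v_\parallel)$. Hence there is a smooth matrix function $\mathsf M$ such that, on each level $z$,
\begin{equation}\label{vert}
\partial_yu=\sm\,\mathsf M(\sm\nabla\sigma)\nabla u,\qquad |\partial_yu|_{k-1}+|\partial_zu|_{k-1}\lesssim\sm\,|u|_k\quad(0\le k\le N).
\end{equation}

\begin{prop}\label{interior}
Let $0\le k\le N-1$ and $\nabla\psi,B\in H^k$. Then \eqref{lap} has a unique solution, and $\|u\|_k\lesssim|\nabla\psi|_k+|B|_k$. The field $u\in L^2_zH^k$ and its traces in $H^{k-1/2}$ are smooth functions of $(\zeta,b,\nabla\psi,B)\in (H^N)^2\times(H^k)^2$. Their derivatives are bounded when these data and $1/\inf h$ are bounded. Moreover,
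\begin{align}
\|\cD_0(\partial^\gamma\phi-(\partial^\gamma\psi)^\fh)\|_0&\lesssim m|\nabla\psi|_{|\gamma|-1}+|B|_{|\gamma|}&&(1\le|\gamma|\le k),\label{hcomm}\\
\|f^\fh\|_0&\lesssim|f|_0&&(f\in H^1).\label{hL2}
\end{align}
\end{prop}

\begin{proof}
By the Lax--Milgram theorem, \eqref{weak} defines a bounded operator $\mathcal T_{\mathsf A}:g\mapsto\cD_0\theta$ on $L^2(\cS)$. The function $\partial^\gamma\theta$ solves \eqref{weak} with source $\partial^\gamma g-[\partial^\gamma,\mathsf A]\cD_0\theta$, as one sees with difference quotients. By \eqref{comm} and induction, $\mathcal T_{\mathsf A}$ is bounded on $L^2_zH^k$. Smooth dependence follows from $\mathcal T_{\mathsf A+\mathsf A'}=(1+\mathcal T_{\mathsf A}\mathsf A')^{-1}\mathcal T_{\mathsf A}$. For the traces, use also \eqref{vert} and the trace theorem.

The function in \eqref{hcomm} belongs to $\mathcal X$ and solves \eqref{weak} with source $(0,\sm\,\partial^\gamma B)-[\partial^\gamma,\mathsf A]\cD_0\phi$. Since $|\nabla\mathsf A|_{N-2}\lesssim m$, this gives \eqref{hcomm}. For \eqref{hL2}, write $f=f_0+\sum_j\partial_jf_j$ with $|f_i|_1\le|f|_0$. By \eqref{poinc} and \eqref{hcomm}, both $f_0^\fh-f_0$ and $(\partial_jf_j)^\fh-\partial_j(f_j^\fh)$ are $O(|f|_0)$ in $L^2(\cS)$. So are $f_0$ and $\partial_j(f_j^\fh)$.
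\end{proof}

Since $N$ is arbitrary, smooth data give $u\in H^\infty(\cS)$. We prove the estimates below for smooth data. They extend to general data by mollification and Proposition \ref{interior}.

\subsection{Boundary estimates}

\begin{lemma}[Rellich's inequality]\label{rellich}
Every field $v\in H^1(\cS)$ satisfies
\[
\langle v\rangle_0^2\lesssim|\underline v_\parallel|_0^2+\mu|\widetilde v_\perp|_0^2+\sm\,\|v\|_0\|\cC v\|_0 .
\]
\end{lemma}

\begin{proof}
Let $Q=(0,\frac12|v|^2)-v_{d+1}v$. Then
\[
\cD\cdot Q=\sum_iv_i(\cD_{d+1}v_i-\cD_iv_{d+1})-v_{d+1}\cD\cdot v .
\]
By \eqref{alg}, $\sm\,Q_\perp=\frac12|v|^2-\sm\,v_{d+1}v_\perp=v'\cdot v_\parallel-\frac12|v|^2$. We integrate $h\,\cD\cdot Q$ over $\cS$, using the first expression at the bottom and the second at the surface:
\[
\frac12\int_{\R^d}\big(|\underline v|^2+|\widetilde v|^2\big)=\int_{\R^d}\big(\underline v'\cdot\underline v_\parallel+\sm\,\widetilde v_{d+1}\widetilde v_\perp\big)-\sm\int_\cS h\,\cD\cdot Q .
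\]
Young's inequality concludes the proof.
\end{proof}

\begin{prop}\label{traces}
For $0\le k\le N-1$, we have $\langle u\rangle_k\lesssim|\nabla\psi|_k+|B|_k$. In particular, $|G\psi|_0\lesssim\mu^{-1/2}|\nabla\psi|_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{rellich} to $v=\partial^\gamma u$ with $|\gamma|=k$. By \eqref{comm} and \eqref{vert}, $\|\cC v\|_0\lesssim\|u\|_k$. The differences $\underline v_\parallel-\partial^\gamma\nabla\psi$ and $\widetilde v_\perp-\partial^\gamma B$ vanish if $k=0$. Otherwise they are $O(\langle u\rangle_{k-1})$ in $L^2$, by \eqref{comm}. The result follows by induction on $k$ and Proposition \ref{interior}.
\end{proof}

\section{The good unknown and the first shape derivative}

Recall that $f_{(\alpha)}=\pa f-\pa\sigma\,\partial_yf$ and $\{f,g\}=\pa(fg)-f\pa g-g\,\pa f$. For two vectors, the products in the bracket are scalar products.

\begin{prop}\label{good}
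Let $|\alpha|=N$. For smooth $f$, we have $\cD f_{(\alpha)}=(\cD f)_{(\alpha)}+r$, where, on each level $z$,
\[
r_\parallel=\{\partial_yf,\nabla\sigma\},\qquad r_{d+1}=\frac{\{\partial_yf,h\}}{\sm\,h},\qquad |r|_0\lesssim\frac m{\sm}|\partial_yf|_{N-1}.
\]
The solution of \eqref{lap} satisfies $(u_{(\alpha)})_\perp=\pa(u_\perp)+\nabla\cdot(V\pa\sigma)+\{V,\nabla\sigma\}$.
\end{prop}

\begin{proof}
Apply $\pa$ to $\partial_zf=h\,\partial_yf$ and to $\nabla f=(\cD f)'+\partial_yf\,\nabla\sigma$. Since $\partial_z\sigma=h$ and $(\partial_y\cD f)_\parallel=\nabla\partial_yf$, we get
\[
\partial_zf_{(\alpha)}=h(\partial_yf)_{(\alpha)}+\{\partial_yf,h\},\qquad \nabla f_{(\alpha)}=\big((\cD f)_{(\alpha)}\big)_\parallel+\{\partial_yf,\nabla\sigma\}.
\]
These are the formulas for $r$, and \eqref{comm} gives the bound. The last identity follows from $(\pa u)_\perp=\pa(u_\perp)+V\cdot\nabla\pa\sigma+\{V,\nabla\sigma\}$ and $(\partial_yu)_\perp=-\nabla\cdot V$.
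\end{proof}

The same computation yields the shape derivative formula of \cite{Lan05,Igu11}.

\begin{prop}
Let the data depend on a parameter $\tau$, and let a dot denote $\partial_\tau$. Set $\Psi=\dot\psi-\w\dot\zeta$ and $B'=\dot B+\nabla\cdot(\widetilde V\dot b)$. Then
\begin{gather}
\dot u=u[\Psi,B']+\dot\sigma\,\partial_yu,\qquad \dot\cG=\cG[\Psi,B']-\nabla\cdot(\V\dot\zeta),\label{var}\\
\langle\dot u\rangle_k\lesssim|\nabla\dot\psi|_k+|\dot B|_k+|(\dot\zeta,\dot b)|_{k+1}\langle u\rangle_{k+1}\qquad(1\le k\le N-2).\label{lip}
\end{gather}
If $b$ and $B$ are fixed and $U$ is affine in $\tau$, then
\begin{equation}\label{second}
|\partial_\tau^2\cG|_0\lesssim(1+\langle u\rangle_2)\,|\dot U|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Repeat the previous proof with $\partial_\tau$ in place of $\pa$. All the brackets vanish. So $\dot u-\dot\sigma\partial_yu=\cD(\dot\phi-\dot\sigma w)$ is divergence free, and its flux is $\partial_\tau(u_\perp)+\nabla\cdot(V\dot\sigma)$. This is \eqref{var}. Since $H^{k+1}$ is an algebra, Proposition \ref{traces} and \eqref{vert} give \eqref{lip}.

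For \eqref{second}, differentiate $\dot\cG=G\Psi-\nabla\cdot(\V\dot\zeta)$ by means of \eqref{var}. With $u^\sharp=\dot u+u[\Psi,0]$, we find
\[
\partial_\tau^2\cG=-G(\w^\sharp\dot\zeta)-\nabla\cdot(\V^\sharp\dot\zeta).
\]
By Proposition \ref{traces}, its $L^2$ norm is $O(|\dot\zeta|_2\langle u^\sharp\rangle_1)$. The same proposition and \eqref{lip} give $\langle u^\sharp\rangle_1\lesssim(1+\langle u\rangle_2)|\dot U|_2$.
\end{proof}

\section{Useful estimates}

We use three standard facts about Sobolev spaces; see for instance \cite[Chapter 2 and Appendix B]{Lan13}. The first is the trace theorem, $L^2_zH^k\cap H^1_zH^{k-1}\subset C([-1,0];H^{k-1/2})$. The second is that, for $s>d/2$, composition with a smooth function vanishing at $0$ is a smooth map on $H^s$, all of whose derivatives are bounded on bounded sets. The third is the product estimate
\begin{equation}\label{prod}
|fg|_s\le C|f|_{s_1}|g|_{s_2}\qquad\text{if }s\le\min(s_1,s_2),\quad s_1+s_2\ge0,\quad s<s_1+s_2-\tfrac d2 .
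\end{equation}
Leibniz' rule and \eqref{prod}, with $s=0$ and $s_1+s_2=N-2$, give for $1\le|\gamma|\le N-1$ and $|\alpha|=N$
\begin{equation}\label{comm}
|[\partial^\gamma,f]g|_0\le C|\nabla f|_{N-2}|g|_{|\gamma|-1},\qquad |\{f,g\}|_0\le C|\nabla f|_{N-2}|\nabla g|_{N-2}.
\end{equation}
If $\underline\theta=0$, integration in $z$ gives
\begin{equation}\label{poinc}
\|\theta\|_0+|\widetilde\theta|_0\le2\|\partial_z\theta\|_0\le2\sm\,\|\cD_0\theta\|_0 .
\end{equation}
From the symbol of $\fP$ we read
\begin{equation}\label{Pgrad}
|\fP f|_0^2\le|\nabla f|_0^2\le|\fP f|_0^2+\sm\,|\fP f|_0|\fP\nabla f|_0 .
\end{equation}
Among the extensions $\varphi$ of $g$ to $\cS$, the quantity $\|\cD_0\varphi\|_0^2$ is smallest for
\[
\varphi=\frac{\cosh(\sm(z+1)|D|)}{\cosh(\sm|D|)}\,g .
\]
Its value is then the quadratic form with symbol $|\xi|^2\tanh(x)/x$, where $x=\sm|\xi|$. Since $\tanh(x)/x$ is comparable to $1/(1+x)$, there is an absolute constant $C$ with
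\begin{equation}\label{min}
C^{-1}|\fP g|_0\le\min_{\underline\varphi=g}\|\cD_0\varphi\|_0\le C|\fP g|_0 .
\end{equation}
Multiplying the minimizer by $f(X)$ gives an extension of $fg$, so that
\begin{equation}\label{Plip}
|\fP(fg)|_0\le C|f|_{W^{1,\infty}}\big(|g|_0+|\fP g|_0\big).
\end{equation}

\end{document}
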